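\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, cleveref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\Col}{\mathrm{Col}_3}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{defn}{section}

\title{Embedding free subshifts into arbitrary shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an embedding theorem of Krieger's type with no mixing hypothesis on the target. Given any shift of finite type $Y$ over a countable amenable group, we give necessary and sufficient conditions for a free subshift to be conjugate to a subshift of $Y$ that supports no Gibbs measure. As an application, we determine exactly which free $\Z^d$-subshifts embed into the shift of proper $3$-colourings of $\Z^d$.
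\end{abstract}

\section{Introduction}\label{intro-sec}

In 1982, Krieger \cite{krieger} characterized the subsystems of a mixing shift of finite type (SFT) over $\Z$ in terms of entropy and periodic points. Embedding theorems have since been proved over $\Z^d$ \cite{lightwood}, over amenable groups \cite{bland}, and, for sources with arbitrary stabilizers, over abelian groups \cite{meyerovitch}. All of them require a uniform mixing property of the target: a pattern can be inserted into any surroundings, across a gap of bounded width.

This paper concerns targets with no such property. A basic example is the shift $\Col$ of proper $3$-colourings of $\Z^d$, $d \geq 2$. A colouring has a height function, and the amount of information that fits in a region depends on the slope of the heights around it. At extreme slopes, nothing fits at all. The entropy of the target is then the wrong measure of its capacity, and we replace it as follows.

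Let $Y$ be an SFT over a countably infinite amenable group $G$. For $y \in Y$ and a finite set $D \subset G$, let $\cN(D,y)$ be the set of points of $Y$ that agree with $y$ outside $D$, and let $N(D,y) = |\cN(D,y)|$. The \textit{filling entropy} of an invariant measure $\nu$ on $Y$ is
\[
h^*(\nu) = \liminf_{D} \frac{1}{|D|} \int \log N(D,y) \, d\nu(y),
\]
where $D$ becomes more and more invariant. We call $\nu$ a \textit{Gibbs measure} if, for every finite $D$, the conditional law of $y$ given its values outside $D$ is uniform on $\cN(D,y)$. We call a subshift of $Y$ \textit{thin} if it supports no invariant Gibbs measure. When $Y$ is strongly irreducible, the thin subshifts are exactly the proper ones (see \Cref{sec-conseq}).

Our main result determines when a subshift on which $G$ acts freely has a thin copy in $Y$.

\begin{thm}\label{main-thm}
Let $G$ be a countably infinite amenable group, $Y$ an SFT over $G$, and $Z$ a free subshift over $G$. Then $Z$ is conjugate to a thin subshift of $Y$ if and only if there is a sliding block code $\phi: Z \to Y$ such that:
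\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $h(\mu) < h^*(\phi_*\mu)$ for every ergodic measure $\mu$ on $Z$;
\item for every $z \in Z$ and $t \in G \sm \{e\}$, some point of $Y$ that differs from $\phi(z)$ in finitely many coordinates is not fixed by $t$.
\end{enumerate}
If $G$ is torsion-free, then \textup{(A1)} implies \textup{(A2)}.
\end{thm}

We call a code satisfying (A1) and (A2) \textit{admissible}. An admissible code need not be anywhere near injective, and its image may even be finite. \Cref{main-thm} contains the following two theorems, in whose settings $h^*$ is identically equal to $h(Y)$. It also shows that the finite orbit in the first is not needed.

\begin{thm}[Lightwood \cite{lightwood}, Bland \cite{bland}]\label{lb-thm}
Let $Z$ be a free subshift and $Y$ an SFT with $h(Z) < h(Y)$, and suppose that there is a sliding block code from $Z$ to $Y$. Then $Z$ embeds into $Y$ in each of the following cases:
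\begin{enumerate}
\item $G = \Z^d$, and $Y$ has the uniform filling property and a finite orbit;
\item $Y$ is strongly irreducible and $G$ acts faithfully on $Y$.
\end{enumerate}
\end{thm}

Bland also assumed that $G$ has the comparison property, which Glasner and Liu \cite{glasner-liu} have since established for all countably infinite amenable groups.

The ``only if'' statement in \Cref{main-thm} is quickly checked. By \Cref{gibbs} below, $h(\nu) \leq h^*(\nu)$ always holds, with equality exactly for Gibbs measures. If $\phi$ is an embedding with thin image, then $h(\mu) = h(\phi_*\mu) < h^*(\phi_*\mu)$, and $\phi(z)$ itself is fixed by no $t \neq e$. So $\phi$ is admissible.

For $\Col$, thinness turns out to be automatic, and the code $\phi$ can be eliminated from the statement. The height function $\xi_y: \Z^d \to \Z$ of $y \in \Col$ is the unique function with $\xi_y(0) = 0$ that changes by $\pm 1$ along every edge and satisfies $\xi_y(g) \equiv y(g) - y(0) \pmod 3$. The \textit{slope} of an invariant measure $\nu$ is the vector $(\int \xi_y(e_i) \, d\nu)_{i=1}^d$. Let $\sigma(s)$ be the supremum of the entropies of the ergodic measures of slope $s$, or $-\infty$ if there are none. Up to sign, $\sigma$ is the surface tension of the model; see \cite{sheffield}. An \textit{odd cocycle} on a $\Z^d$-subshift $Z$ is a tuple $c = (c_1, \dots, c_d)$ of continuous functions from $Z$ to the odd integers such that $c_i(z) + c_j(e_i z) = c_j(z) + c_i(e_j z)$ for all $i$, $j$, $z$.

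\begin{cor}\label{col-cor}
Let $d \geq 2$. A free $\Z^d$-subshift $Z$ embeds into $\Col$ if and only if it has an odd cocycle $c$ such that
\[
h(\mu) < \sigma\left( 3 \int c \, d\mu \right) \quad \text{for every ergodic measure $\mu$ on $Z$.}
\]
\end{cor}

\begin{cor}\label{checker-cor}
Let $d \geq 2$, and let $Z$ be a free $\Z^d$-subshift that factors onto the two checkerboard configurations. Then $Z$ embeds into $\Col$ if and only if $h(Z) < h(\Col)$.
\end{cor}

The proof of \Cref{main-thm} follows the scheme that MacDonald \cite{macdonald} used to encode subshifts through a factor code over $\Z$. There, the source is cut at markers and rewritten as data blocks separated by blanks, and a ``stamp'' that the data cannot imitate shows the decoder where the markers are. In \cite{macdonald}, the blanks are filled by mixing and the stamp is a fixed word. Here, the blanks are filled by $\phi$. We cannot use a fixed pattern as the stamp, since there may be no pattern that can be inserted wherever it is needed. Instead, we define an energy on $Y$ and arrange that $\phi(z)$ has excited sites everywhere. Our stamp is a large ball in which the energy has been minimized. It takes different forms in different surroundings, but it can always be written, and it is recognized by its lack of excited sites. \Cref{sec-code} carries out the coding, \Cref{sec-count} supplies the counting estimates, and \Cref{sec-conseq} deduces \Cref{lb-thm} and the corollaries.

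Meyerovitch's theorem \cite{meyerovitch} applies to proper colourings of $\Z^d$ with at least $2d+1$ colours. For three colours, embedding theorems were known in the measurable and Borel categories \cite{cm, cu}; as far as we know, \Cref{col-cor} is the first topological characterization. Comparing entropies slope by slope has a one-dimensional precedent in the work of Marcus and Tuncel \cite{marcus-tuncel}. Two cases are not treated here: sources that are not free, and embeddings whose image supports a Gibbs measure. The second includes conjugacies onto $Y$.

\section{Conventions, definitions, and background on symbolic dynamics}\label{conv-sec}

\subsection{Subshifts and sliding block codes}

The group $G$ acts on $\cA^G$, for a finite alphabet $\cA$, by $(gx)(g') = x(g'g)$. A \textit{subshift} is a nonempty closed invariant subset. A \textit{sliding block code} is a continuous equivariant map between subshifts, and an \textit{embedding} is an injective one. Measures on subshifts are invariant Borel probability measures unless we say otherwise.

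Fix the SFT $Y \subset \cA^G$. We choose a length function $|\cdot|: G \to \Z_{\geq 0}$ that is symmetric, subadditive, zero only at $e$, and has finite balls $B_r = \{g : |g| \leq r\}$. A weighted word length will do. We choose it so that a configuration lies in $Y$ as soon as its pattern on each $B_1 g$ occurs in $Y$. The distance from $g$ to $g'$ is $|g'g^{-1}|$, so $B_r g$ is the ball about $g$.

A \textit{filling} of $D$ in $y$ is the restriction to $D$ of a point of $\cN(D,y)$. We have $N(Dg,y) = N(D,gy)$. Since each $B_1 g$ has diameter at most $2$, the following two facts hold, and we use them without further comment.
\begin{itemize}
\item The fillings of $D$ in $y$ depend only on the restriction of $y$ to $B_2 D \sm D$.
\item If sets $D_i$ are pairwise at distance greater than $2$, then arbitrary fillings of the $D_i$ in $y$ can be written simultaneously, and the result is in $Y$.
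\end{itemize}

A nonempty finite set $D$ is \textit{$(K,\delta)$-invariant} if $|KD \sm D| \leq \delta |D|$. A statement holds for \textit{sufficiently invariant} $D$ if it holds for all $(K,\delta)$-invariant $D$, for some finite $K$ and some $\delta > 0$. Write $D^{(r)} = \{g : B_r g \subset D\}$. As $D$ becomes more invariant, $|D| \to \infty$ and $|D^{(r)}|/|D| \to 1$. Subsets of $D$ whose proportion tends to $1$ also become arbitrarily invariant. For a function $f$ on a subshift, write $S_D f(z) = \sum_{g \in D} f(gz)$.

We use the standard entropy theory of amenable groups \cite{ollagnier}. On a subshift $Z$, the function $\mu \mapsto h(\mu)$ is upper semicontinuous and integrates over ergodic decompositions. The variational principle says that for continuous $f$, as $D$ becomes more invariant,
\begin{equation}\label{pressure}
\frac{1}{|D|} \log \sum_{p \in Z|_D} \, \max_{z|_D = p} e^{-S_D f(z)} \longrightarrow \sup_\mu \left( h(\mu) - \int f \, d\mu \right).
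\end{equation}
The next lemma is a form of the theorems of Dobrushin and of Lanford and Ruelle \cite{lanford-ruelle}. We prove it in \Cref{sec-count}.

\begin{lemma}\label{gibbs}
The function $h^*$ integrates over ergodic decompositions. Every measure $\nu$ on $Y$ satisfies $h(\nu) \leq h^*(\nu)$, with equality if and only if $\nu$ is a Gibbs measure.
\end{lemma}

In particular, (A1) implies the same strict inequality for every measure on $Z$, ergodic or not.

\subsection{Markers and tilings}

The following is the usual marker lemma, in the form of a greedy colouring.

\begin{lemma}\label{marker-lemma}
Let $E \subset G \sm \{e\}$ be finite and symmetric, and let $W$ be a subshift in which no element of $E$ has a fixed point. There is a continuous $\chi: W \to \{1, \dots, |E|+1\}$ such that $\chi(gw) \neq \chi(w)$ for all $g \in E$ and $w \in W$, and such that each $w$ has $\chi(gw) = 1$ for some $g \in E \cup \{e\}$.
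\end{lemma}

\begin{proof}
Partition $W$ into finitely many clopen sets, each disjoint from its translates by $E$. Colour these sets one after another, giving each point $w$ the least colour not yet given to a point of $Ew$.
\end{proof}

We call the sites $m \in G$ with $\chi(mw) = 1$ the \textit{$E$-markers} of $w$. If $m$ is an $E$-marker, then no site of $Em$ is one, and every set $(E \cup \{e\})g$ contains one.

A \textit{tiling} of a compact $G$-space $W$ with shapes $T_1, \dots, T_n \subset G$ is a family of clopen sets $W_i$ such that the sets $tW_i$, for $1 \leq i \leq n$ and $t \in T_i$, partition $W$. For each $w \in W$, the \textit{tiles} $T_i g$ with $gw \in W_i$ then partition $G$. Downarowicz and Zhang \cite[Section 6]{dz} showed that the next statement follows from comparison, which holds by \cite[Theorem A]{glasner-liu}. For $\Z^d$, and more generally for groups of subexponential growth, \cite{dz} alone suffices.

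\begin{thm}[\cite{dz, glasner-liu}]\label{tiling-thm}
For every finite $K \subset G$ and $\delta > 0$, every free action of $G$ on a compact metrizable zero-dimensional space has a tiling with $(K,\delta)$-invariant shapes.
\end{thm}

Our decoder will compute a tiling from a factor of $Z$ that need not be free, so we need the following variant.

\begin{lemma}\label{nearly-free}
For every $K$ and $\delta$ there is $k$ with the following property. Every subshift in which no element of $B_k \sm \{e\}$ has a fixed point has a tiling with $(K,\delta)$-invariant shapes.
\end{lemma}

\begin{proof}
Let $\Omega_j$ be the subshift of all $x \in \{1, \dots, |B_j|\}^G$ with $x(bg) \neq x(g)$ for all $g \in G$ and $b \in B_j \sm \{e\}$. It is nonempty by greedy colouring, and $\Omega = \prod_{j \geq 1} \Omega_j$ is free. Apply \Cref{tiling-thm} to $\Omega$. The clopen sets of the tiling depend only on the first $k$ factors, for some $k$, so they define a tiling of $\prod_{j \leq k} \Omega_j$. By \Cref{marker-lemma}, a subshift as in the statement has a continuous equivariant map to this product. Pull the tiling back.
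\end{proof}

\section{Coding}\label{sec-code}

In \Cref{ss-stamp} we construct stamps. In \Cref{ss-seal} we add enough asymmetry around a stamp to single out one site. In \Cref{ss-data} we write the data and prove \Cref{main-thm}. All the counting we need is contained in the following proposition, whose proof is deferred to \Cref{sec-count}.

\begin{prop}\label{count}
Let $\phi: Z \to Y$ satisfy \textup{(A1)}. There are $\eta > 0$ and a continuous $f: Z \to [0,\infty)$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $\eps > 0$, all sufficiently invariant $T$ satisfy $\log N(T,\phi(z)) \geq S_T f(z) - \eps |T|$ for all $z \in Z$;
\item for all sufficiently invariant $T$ and all real $t$, the set $\{ z|_T : z \in Z, \ S_T f(z) \leq t \}$ has at most $e^{t - \eta|T|}$ elements.
\end{enumerate}
\end{prop}

Taking $t = S_T f(z)$ in (b) gives $S_T f(z) \geq \eta |T|$. So by (a), all sufficiently invariant $T$ satisfy
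\begin{equation}\label{flexible}
N(T,\phi(z)) \geq e^{\eta |T|/2} \quad \text{for all } z \in Z.
\end{equation}
This already proves the last assertion of \Cref{main-thm}. Indeed, $\cN(T,\phi(z))$ contains two distinct points. If $t$ fixes both, then the finite nonempty set on which they differ is invariant under right multiplication by $t$, so $t$ has finite order.

\subsection{Patches and stamps}\label{ss-stamp}

Every code we construct is obtained from a previous one in the following way.

\begin{defn}[patching]
A sliding block code $\psi: Z \to Y$ is a \textit{patching} of $\phi: Z \to Y$ if there is $L$ such that, for each $z$, the points $\psi(z)$ and $\phi(z)$ agree outside a union of sets of diameter at most $L$ that are pairwise at distance greater than $2$. We call these sets \textit{patches}.
\end{defn}

\begin{lemma}\label{patching}
A patching of an admissible code is admissible.
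\end{lemma}

\begin{proof}
Any family of patches of $\psi(z)$ can be undone without leaving $Y$. Given a finite $D$, undo the patches contained in $D$. The resulting point $y$ lies in $\cN(D,\psi(z))$, and it agrees with $\phi(z)$ on $B_2 D^{(L+2)}$, because a patch meeting that set is contained in $D$. Therefore
\[
N(D,\psi(z)) = N(D,y) \geq N(D^{(L+2)},y) = N(D^{(L+2)},\phi(z)).
\]
It follows that $h^*(\psi_*\mu) \geq h^*(\phi_*\mu)$, which gives (A1).

For (A2), choose a finite $D$, a site $g$ with $g, gt \in D$, and a filling of $D$ in $\phi(z)$ that takes different values at $g$ and $gt$. Undo the finitely many patches of $\psi(z)$ that meet $B_2 D$, and then write this filling.
\end{proof}

Let $\phi_0$ be admissible. By \eqref{flexible}, we can fix a finite set $F$ with $N(F,\phi_0(z)) > |F|^2$ for all $z$. Choose real weights $w(p)$, for $p \in \cA^F$, that are linearly independent over $\mathbb{Q}$. For $y, y' \in Y$ differing in finitely many coordinates, define the energy difference
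\[
\Delta(y,y') = \sum_{g \in G} \big( w((gy')|_F) - w((gy)|_F) \big).
\]
Only finitely many terms are nonzero, and $\Delta(y,y') + \Delta(y',y'') = \Delta(y,y'')$.

\begin{defn}[excited site]
A site $g$ is \textit{excited} in $y \in Y$ if $\Delta(y,y') < 0$ for some $y' \in \cN(Fg,y)$.
\end{defn}

Fix $r \geq 2$ with $B_2 F \cup FF^{-1}F \subset B_r$. Whether $g$ is excited in $y$ then depends only on $(gy)|_{B_r}$. The count in the next proof is the one that bounds the complexity of indistinguishable asymptotic pairs in \cite{bls}.

\begin{lemma}\label{stamp-lemma}
\begin{enumerate}
\item There is an admissible code $\phi$ such that, for all $z$ and $g$, the ball $B_{3r}g$ contains a site that is excited in $\phi(z)$.
\item For every $y \in Y$ and $q \geq 0$, some point of $\cN(B_{q+r},y)$ has no excited site in $B_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y = \phi_0(z)$, and suppose that $\Delta(y,y') = 0$ for all $y' \in \cN(F,y)$. The patterns $(gy)|_F$ and $(gy')|_F$ agree unless $g \in F^{-1}F$. By linear independence, each pattern therefore appears equally often in the two lists $((gy)|_F)_{g \in F^{-1}F}$ and $((gy')|_F)_{g \in F^{-1}F}$. In particular, $y'|_F$ appears in the first list. This gives $N(F,y) \leq |F|^2$, a contradiction. So two points of $\cN(F,y)$ have different energies, and $e$ is excited in the higher one.

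Now take the $(B_{3r} \sm \{e\})$-markers of $z$. At each marker $m$, write on $Fm$ the first filling, in a fixed ordering of $\cA^F$, that makes $m$ excited. The sets $Fm$ are pairwise at distance greater than $r$, and $Fm'$ misses $B_r m$ for $m' \neq m$. So we obtain a patching $\phi$ of $\phi_0$ in which every marker is excited. With \Cref{patching}, this proves (1).

For (2), take a point of least energy in $\cN(B_{q+r},y)$. If $g \in B_q$ were excited in it, we could lower the energy by a change in $Fg \subset B_{q+r}$.
\end{proof}

For the rest of this section, $\phi$ is as in \Cref{stamp-lemma}(1). We record two consequences.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Any point of $Y$ that agrees with $\phi(z)$ on $B_{4r}g$ has an excited site in $B_{3r}g$.
\item The ball $B_{4r}g$ has at least two fillings in $\phi(z)$.
\end{enumerate}
A filling as in \Cref{stamp-lemma}(2) is a \textit{stamp}. To prevent other patches from being mistaken for stamps, we leave a ball of radius $4r$ untouched near each of them. We call this ball the \textit{guard} of the patch.

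\subsection{Stamps and seals}\label{ss-seal}

A stamp locates a marker only up to a bounded error. We remove the ambiguity using (A2).

\begin{lemma}\label{asym}
There is $\rho \geq 4r$ with the following property. Let $z \in Z$, $b \in G$ and $t \neq e$, and let $y \in Y$ agree with $\phi(z)$ on $B_{\rho+2}b$. Then there are $y' \in \cN(B_\rho b, y)$ and $g \in B_\rho b$ with $y'(g) \neq y'(gt)$.
\end{lemma}

\begin{proof}
Replacing $z, y, t$ by $bz, by, btb^{-1}$, we may assume that $b = e$. Suppose first that $|t| > 8r$. By (E2), two points of $\cN(B_{4r},y)$ differ at some $g \in B_{4r}$. They agree at $gt$, which lies outside $B_{4r}$, so one of them takes different values at $g$ and $gt$.

Only finitely many $t$ remain. For each of them and each $z$, (A2) gives a radius $\rho'$ and a filling of $B_{\rho'}$ in $\phi(z)$ that takes different values at two sites $g, gt \in B_{\rho'}$. The same filling works for all points near $z$. By compactness, finitely many radii $\rho'$ suffice, and we take $\rho$ to be at least as large as all of them.
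\end{proof}

Fix $u \in G$ with $|u| > \rho + 4r$, and put $\rho_1 = |u| + 4r$. We call a patch contained in $B_\rho b$ a \textit{small patch} at $b$, and we take $B_{4r}ub$ as its guard. The guard is disjoint from $B_\rho b$, and both lie in $B_{\rho_1} b$.

\begin{lemma}\label{seal}
Let $q \geq 0$ and $R = q + 5r$. There are $R_1 \geq \max\{q+r, \rho_1 + 2\}$ and sites $b_1, \dots, b_n$ such that the balls $B_{q+r}$ and $B_{\rho_1+2}b_j$ are pairwise disjoint subsets of $B_{R_1}$, and such that the following holds. For every $z$ there is $y \in Y$, equal to $\phi(z)$ outside $B_{q+r} \cup \bigcup_j B_\rho b_j$, for which:
\begin{enumerate}
\item no site of $B_q$ is excited in $y$;
\item the patterns $(cy)|_{B_{R_1+R}}$, for $c \in B_R$, are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
List $B_{2R} \sm \{e\}$ as $t_1, \dots, t_n$. Choose the $b_j$ in turn, so far away that $B_{\rho_1+2}b_j$ misses $B_{q+r}$ and misses the sets $B_{\rho_1+2}b_i$ and $B_\rho b_i t_i$ for $i < j$. Take $R_1$ so large that $B_{R_1}$ contains all these sets, for all indices.

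Starting from $\phi(z)$, write a stamp on $B_{q+r}$. Then apply \Cref{asym} at $b_j$ with $t = t_j$, for $j = 1, \dots, n$ in turn. No step disturbs the stamp or the two sites produced by an earlier step. So the final point $y$ satisfies (1), and for each $j$ there is $g_j \in B_{R_1}$ with $y(g_j) \neq y(g_j t_j)$. If $c \neq c'$ lie in $B_R$, then $c^{-1}c' = t_j$ for some $j$, and $cy$ and $c'y$ differ at $g_j c^{-1} \in B_{R_1+R}$.
\end{proof}

Put $R_2 = R_1 + 2R$. Conditions (1) and (2) involve only $y|_{B_{R_2}}$, so we can choose this pattern as a function of $\phi(z)|_{B_{R_2}}$. We call it the \textit{seal}. It consists of one stamp and finitely many small patches, whose guards are untouched.

\subsection{Markers and data blocks}\label{ss-data}

\begin{proof}[Proof of \Cref{main-thm}]
It remains to prove the ``if'' statement. With $\phi$ as above, we construct an injective patching $\psi$ of $\phi$. This suffices: by \Cref{patching}, every measure $\psi_*\mu$ on $\psi(Z)$ then satisfies $h(\psi_*\mu) = h(\mu) < h^*(\psi_*\mu)$, so $\psi(Z)$ is thin by \Cref{gibbs}. Let $f$ and $\eta$ be given by \Cref{count} for $\phi$.

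\textit{Cells.} By \Cref{tiling-thm}, we can fix a partition $\cC$ of $G$ into right translates of finitely many sets, which are as invariant as we wish. In each $C \in \cC$ choose a ball $B_{4r}b_C \subset C$ to serve as a guard, and put $C^\circ = C^{(2)} \sm B_{4r}b_C$. By \Cref{count}(a), we can arrange that
\begin{equation}\label{cell}
\log N(C^\circ, \phi(z)) \geq S_C f(z) - \tfrac{\eta}{2} |C| \quad \text{for all } C \in \cC, \ z \in Z.
\end{equation}
The same inequality then holds for $C^\circ g$ and $Cg$. Let $L$ bound the diameters of the sets in $\cC$.

\textit{Constants.} Put $q = 7r + \max\{L, \rho + |u|\}$. Call a site $g$ \textit{calm} in $y$ if $B_q g$ contains no excited site. Let $R$, $R_1$, $R_2$ and the seal be as in \Cref{ss-seal} for this $q$, and put $R_3 = R_2 + R$. Choose $\eps > 0$ with $2\eps \max f \leq \eta/2$, and then $M > R_3$ with $|B_M| \geq 2|B_{R_3+L}|/\eps$.

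Let $X \subset G$ be any set whose points are pairwise at distance greater than $2M$. The balls $B_M x$, $x \in X$, are disjoint, so at most $|B_{M+R_3+L}T|/|B_M|$ points of $X$ lie within $R_3 + L$ of a finite set $T$. Therefore all sufficiently invariant $T$ satisfy, for every such $X$,
\begin{equation}\label{sparse}
|T \cap B_{R_3+L}X| \leq \eps |T| \quad \text{and} \quad |T \sm T^{(L)}| \leq \eps |T|.
\end{equation}
Choose $(K,\delta)$ so that \eqref{sparse} and \Cref{count}(b) hold for all $(K,\delta)$-invariant $T$. Let $k$ be given by \Cref{nearly-free}, and finally choose $\ell$ with
\begin{equation}\label{header-length}
2^\ell > |B_k| \, |B_R|^3 \, |B_{2M}| \, (\ell+1)^2.
\end{equation}

\textit{Markers and anchors.} Choose $v_0 = e, v_1, \dots, v_\ell \in G$ pairwise at distance greater than $2M$. Put $P = \{v_0, \dots, v_\ell\}B_R$ and $E = P^{-1}B_{2M}P \sm \{e\}$. For distinct $E$-markers $m, m'$ of $z$, the sets $Pm$ and $Pm'$ are at distance greater than $2M$.

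Write the seal on $B_{R_2}m$ at every marker $m$, and call the result $y_1$. We will make no further change in these balls. The site $m$ is calm in $y_1$. Among the calm sites $a \in B_R m$, let the \textit{anchor} of $m$ be the one for which $(ay_1)|_{B_{R_1+R}}$ comes first in a fixed ordering. It is unique by \Cref{seal}(2), and it is determined by the restriction of $y_1$ to $B_{R_2}m$. Let
\[
X = \{ v_i a : 0 \leq i \leq \ell, \ a \text{ an anchor} \} \quad \text{and} \quad \Pi = B_{R_3}X.
\]
The points of $X$ are pairwise at distance greater than $2M$, and the seal at a marker lies in the ball of radius $R_3$ about its anchor.

\textit{Headers.} We now colour the anchors so as to destroy all short periods; see \cite{std} for the use of marker colourings to this end. Every $z$ has an anchor in $E' = B_R(E \cup \{e\})$. The set
\[
E'' = \{ \gamma t \gamma^{-1} : \gamma \in E', \ t \in B_k \sm \{e\} \}
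\]
is symmetric and omits $e$, and $|E''| < 2^\ell$ by \eqref{header-length}. By \Cref{marker-lemma}, there is a continuous $\chi: Z \to \{0,1\}^\ell$ with $\chi(gz) \neq \chi(z)$ for all $g \in E''$ and $z \in Z$. Define a sliding block code $\lambda$ on $Z$ by putting $\lambda(z)(g) = \chi(gz)$ if $g$ is an anchor of $z$, and $\lambda(z)(g) = *$ otherwise.

No $t \in B_k \sm \{e\}$ fixes $\lambda(z)$. Indeed, let $\gamma \in E'$ be an anchor of $z$. If $t$ fixed $\lambda(z)$, we would have $\chi(\gamma t z) = \chi(\gamma z)$, whereas $\gamma t z = (\gamma t \gamma^{-1})\gamma z$. By \Cref{nearly-free}, we can therefore fix a tiling of the subshift $\lambda(Z)$ with $(K,\delta)$-invariant shapes.

For each anchor $a$ and $1 \leq i \leq \ell$, the ball $B_{4r}v_i a$ has at least two fillings, by (E2). Write the first or the second of them, in a fixed ordering of $\cA^{B_{4r}}$, according to the $i$th bit of $\chi(az)$. This is a small patch at $v_i a$. Every change made so far, and every guard belonging to one, lies in $\Pi$.

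\textit{Data blocks.} Let $T = T_i g$ be a tile of $\lambda(z)$. The \textit{cells} of $T$ are the sets $Cg$ with $C \in \cC$ and $C \subset T_i$. Call a cell \textit{usable} if it misses $\Pi$. Every site of $T^{(L)} \sm B_L \Pi$ lies in a usable cell, so by \eqref{sparse} the usable cells cover at least $(1-2\eps)|T|$ sites. Let
\[
J = \prod_{Cg \text{ usable}} N(C^\circ g, \phi(z))
\]
be the number of ways to refill the sets $C^\circ g$. By \eqref{cell} and the choice of $\eps$, we have $S_T f(z) \leq \log J + \eta |T|$. So $z|_T$ belongs to
\[
U(T,J) = \{ z'|_T : z' \in Z, \ S_T f(z') \leq \log J + \eta |T| \},
\]
and $|U(T,J)| \leq J$ by \Cref{count}(b). After translating by $g$, list both $U(T,J)$ and the $J$ refillings in orders fixed in advance for the shape $T_i$. If $z|_T$ is the $j$th element of $U(T,J)$, write the $j$th refilling.

Doing this in every tile defines $\psi(z)$. The stamps, the small patches and the sets $C^\circ g$ have bounded diameter and are pairwise at distance greater than $2$, so $\psi(z) \in Y$. Every choice was made by a fixed rule from boundedly many coordinates, relative to a marker, an anchor or a tile. So $\psi$ is a sliding block code and a patching of $\phi$. All guards are untouched in $\psi(z)$.

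\textit{Decoding.} Let $y = \psi(z)$. We claim that every calm site of $y$ lies within $R$ of a marker. Suppose that $g$ is farther than $R = q+5r$ from all markers, so that $B_{4r}g$ meets no stamp. If it meets no patch at all, then $g$ is not calm, by (E1). Otherwise it meets a small patch or a refilled set $C^\circ g'$. The guard of that patch is centred within $4r + \max\{L, \rho+|u|\} = q - 3r$ of $g$. By (E1), there is an excited site within $3r$ of this centre, and again $g$ is not calm.

Markers are more than $4R$ apart. So the calm sites of $y$ fall into one nonempty cluster for each marker, and two calm sites are in the same cluster exactly when their distance is at most $2R$. Since $y$ agrees with $y_1$ on the seals, we can find the anchor in each cluster from $y$ alone.

Around each header ball, $y$ agrees with $\phi(z)$, so $y$ determines the list of fillings of that ball, and hence the bit written in it. Thus $y$ determines $\lambda(z)$, and with it $\Pi$, the tiles and the usable cells. In a usable cell $Cg$, the point $y$ agrees with $\phi(z)$ on $B_2C^\circ g \sm C^\circ g$. So for each tile $T$, it determines the list of refillings, the number $J$, and the index $j$ of the refilling that was written. These determine $z|_T$. The tiles cover $G$, so $\psi$ is injective.
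\end{proof}

\section{Counting}\label{sec-count}

In this section we prove \Cref{gibbs} and \Cref{count}. In \Cref{ss-minorant} we approximate $h^*$ from below by integrals of continuous functions, and in \Cref{ss-entropy} we compare it with entropy.

\subsection{Fillings and minorants}\label{ss-minorant}

Call a continuous function $f$ on $Y$ a \textit{minorant} if, for every $\eps > 0$, all sufficiently invariant $D$ satisfy
\[
\log N(D,y) \geq S_D f(y) - \eps |D| \quad \text{for all } y \in Y.
\]
Clearly $\int f \, d\nu \leq h^*(\nu)$ for every minorant $f$ and every measure $\nu$.

Let $\cT$ be a tiling, with shapes $T_i$ and clopen sets $W_i$, of a compact $G$-space with an invariant measure $\kappa$. Put $p_i = \kappa(W_i)$, so that $\sum_i p_i |T_i| = 1$, and define
\[
f_\cT(y) = \sum_i p_i \log N(T_i^{(2)}, y).
\]
This function is locally constant, with values in $[0, \log |\cA|]$. By \Cref{tiling-thm}, applied to the space $\Omega$ in the proof of \Cref{nearly-free}, such tilings exist with arbitrarily invariant shapes.

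\begin{lemma}\label{minorant}
\begin{enumerate}
\item Each $f_\cT$ is a minorant.
\item For each $\nu$, we have $\int f_\cT \, d\nu \to h^*(\nu)$ as the shapes become more invariant.
\item Let $f$ be a minorant and $\eps > 0$. If the shapes are sufficiently invariant, then $\int f_\cT \, d\nu \geq \int f \, d\nu - \eps$ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all shapes lie in $B_L$, and draw a partition of $G$ into tiles at random according to $\kappa$. The sets $T_i^{(2)}g$ coming from distinct tiles are at distance greater than $2$, so they can be refilled independently. Hence $\log N(D,y)$ is at least the sum of $\log N(T_i^{(2)}, gy)$ over the tiles $T_i g$ with $g \in D^{(L)}$. Each $T_i g$ is a tile with probability $p_i$. Taking expectations gives $\log N(D,y) \geq S_{D^{(L)}} f_\cT(y)$, which proves (1).

As the shapes become more invariant, so do the sets $T_i^{(2)}$, and $\sum_i p_i |T_i^{(2)}| \to 1$. The definition of $h^*$ then gives $\liminf \int f_\cT \, d\nu \geq h^*(\nu)$, which together with (1) proves (2). In the same way, the definition of a minorant, applied to $D = T_i^{(2)}$, gives (3).
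\end{proof}

\subsection{Entropy and Gibbs measures}\label{ss-entropy}

We write $\sfH$ for Shannon entropy and $y_D$ for $y|_D$.

\begin{proof}[Proof of \Cref{gibbs}]
By \Cref{minorant}(2), $h^*$ is the pointwise limit of a uniformly bounded sequence of functions $\nu \mapsto \int f_\cT \, d\nu$. So it integrates over ergodic decompositions.

Write $D^+ = B_2 D$. Every probability measure $\nu'$ on $Y$, invariant or not, satisfies
\begin{equation}\label{shannon}
\sfH_{\nu'}(y_{D^+}) \leq |D^+ \sm D| \log |\cA| + \int \log N(D,y) \, d\nu'.
\end{equation}
Taking $\nu' = \nu$ gives $h(\nu) \leq h^*(\nu)$. If $\nu$ is a Gibbs measure, then $\sfH_\nu(y_D) \geq \sfH_\nu(y_D \mid y_{G \sm D}) = \int \log N(D,y) \, d\nu$, so equality holds.

If $\nu$ is not a Gibbs measure, then $\sfH_\nu(y_F \mid y_{G \sm F}) < \int \log N(F,y) \, d\nu$ for some finite $F$. By martingale convergence, there are $\delta > 0$ and a finite set $F' \supset B_2 F$ with
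\[
\sfH_\nu(y_F \mid y_{F' \sm F}) \leq \int \log N(F,y) \, d\nu - \delta.
\]
For sufficiently invariant $D$, a maximal family of disjoint translates $F'g_1, \dots, F'g_n \subset D$ has $n \geq |D|/(2|F'|^2)$. Let $D'$ be $D^+$ with the sets $Fg_j$ removed. Obtain $\nu'$ from $\nu$ by refilling the sets $Fg_j$ uniformly and independently. Then
\[
\sfH_{\nu'}(y_{D^+}) = \sfH_\nu(y_{D'}) + n \int \log N(F,y) \, d\nu \geq \sfH_\nu(y_{D^+}) + n\delta.
\]
Refilling inside $D$ does not change $N(D,y)$. So \eqref{shannon} yields $h(\nu) + \delta/(2|F'|^2) \leq h^*(\nu)$.
\end{proof}

\begin{proof}[Proof of \Cref{count}]
By \Cref{gibbs}, every measure $\mu$ on $Z$ satisfies $h(\mu) < h^*(\phi_*\mu)$. By \Cref{minorant}, it therefore satisfies $h(\mu) < \int f' \circ \phi \, d\mu$ for some minorant $f'$. Since $h$ is upper semicontinuous, this is an open condition on $\mu$. By compactness, there are minorants $f_1, \dots, f_n$ such that the lower semicontinuous function
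\[
\mu \mapsto \max_j \int f_j \circ \phi \, d\mu - h(\mu)
\]
is positive everywhere. It is then at least $3\eta$, for some $\eta > 0$. By \Cref{minorant}(3), there is a tiling $\cT$ such that $f = f_\cT \circ \phi$ satisfies $h(\mu) - \int f \, d\mu \leq -2\eta$ for all $\mu$.

Part (a) holds because $f_\cT$ is a minorant. By \eqref{pressure}, all sufficiently invariant $T$ satisfy
\[
\sum_{p \in Z|_T} \, \max_{z|_T = p} e^{-S_T f(z)} \leq e^{-\eta |T|}.
\]
Each pattern counted in (b) contributes at least $e^{-t}$ to this sum, which proves (b).
\end{proof}

\section{Proofs of \Cref{lb-thm} and the corollaries}\label{sec-conseq}

On $\Z^d$ we use the supremum norm as the length function, rescaled if necessary, and we write $Q_n = [-n,n]^d$. Applying \Cref{minorant}(1) to the periodic tilings by cubes gives, in the limit, the inequality $\geq$ in
\begin{equation}\label{cubes}
h^*(\nu) = \lim_{n \to \infty} \frac{1}{|Q_n|} \int \log N(Q_n,y) \, d\nu.
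\end{equation}
The reverse inequality holds by the definition of $h^*$.

\begin{proof}[Proof of \Cref{lb-thm}]
In both cases there is $r$ such that, for any $y, y' \in Y$, some point of $\cN(B_r D,y)$ agrees with $y'$ on $D$. This holds for all cubes $D$ in the first case and for all finite $D$ in the second. So $N(B_r D,y)$ is at least the number of patterns of $Y$ on $D$, and $h^*$ is identically $h(Y)$. Thus every code from $Z$ to $Y$ satisfies (A1). In the first case, (A2) follows because $\Z^d$ is torsion-free. In the second, faithfulness gives a pattern with different values at two sites $g$ and $gt$, which we can insert into $\phi(z)$.
\end{proof}

For strongly irreducible $Y$, the same insertion property shows that every Gibbs measure has full support. Moreover, a measure of maximal entropy is a Gibbs measure, by \Cref{gibbs}. So in this case the thin subshifts are the proper ones, as stated in \Cref{intro-sec}.

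From now on, $Y = \Col$ and $d \geq 2$. The next lemma uses the standard interpolation argument for height functions; compare \cite{ckp, sheffield}.

\begin{lemma}\label{slope}
Let $\nu$ be an ergodic measure on $\Col$ with slope $s$. Then $h^*(\nu) = \sigma(s)$, and this is $0$ if $\|s\|_\infty = 1$. If $\nu$ is a Gibbs measure, then its support contains a point with nontrivial stabilizer.
\end{lemma}

\begin{proof}
By the ergodic theorem, $\xi_y(ne_i)/n$ converges almost surely and in mean. Translating $y$ changes $\xi_y(ne_i)$ by a bounded amount, so the limit is invariant and equals $s_i$. Summing along the coordinate directions gives $\max_{g \in Q_{n+1}} \int |\xi_y(g) - s \cdot g| \, d\nu = o(n)$. Since $\xi_y$ is $1$-Lipschitz for $\|\cdot\|_1$, it is controlled by its values on a net of bounded cardinality, and so
\begin{equation}\label{flat}
\frac{1}{n} \max_{g \in Q_{n+1}} |\xi_y(g) - s \cdot g| \longrightarrow 0 \quad \text{in probability.}
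\end{equation}

We first show that $h^*(\nu) \leq \sigma(s)$. Draw $y$ from $\nu$, draw a uniformly random translate of the array $Q_n + (2n+5)\Z^d$, and refill its cubes uniformly and independently. The result has an invariant law $\nu'$, with $h(\nu') \geq |Q_{n+2}|^{-1} \int \log N(Q_n,y) \, d\nu$. The complement of the cubes is connected, so the height function changes by a bounded amount. Hence almost every ergodic component of $\nu'$ has slope $s$, and $h(\nu') \leq \sigma(s)$. Now let $n \to \infty$.

Suppose that $|s_i| = 1$ for some $i$. Then almost surely $\xi_y(g+e_i) = \xi_y(g) + s_i$ for all $g$, so $3e_i$ fixes $y$. Refilling a cube preserves height differences outside it, and these force the heights along every line in direction $e_i$. So $N(Q_n,y) = 1$ and $h^*(\nu) = 0$. The same applies to every ergodic measure of slope $s$, so $\sigma(s) = 0$ by \Cref{gibbs}. This proves the lemma when $\|s\|_\infty = 1$.

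Now suppose that $\|s\|_\infty < 1$. Let $0 < \eps < 1$, $\delta = \eps(1 - \|s\|_\infty)/2$ and $m \leq (1-\eps)n$. Call a colouring \textit{flat} on a set if its height function is within $\delta n$ of $g \mapsto s \cdot g$ there. We claim that if $y$ is flat on $Q_{n+1}$ and $y'$ is flat on $Q_m$, then some point of $\cN(Q_n,y)$ agrees with $y'$ on $Q_m$, up to adding a constant modulo $3$.

Let $\xi$ equal $\xi_{y'}$ on $Q_m$ and $\xi_y$ on $Q_{n+1} \sm Q_n$. For $g$ in the first set and $g'$ in the second, we have $\|g-g'\|_1 \geq \eps n$, so
\[
|\xi(g) - \xi(g')| \leq \|s\|_\infty \|g-g'\|_1 + 2\delta n \leq \|g-g'\|_1.
\]
Thus $\xi$ is $1$-Lipschitz on its domain, and $\xi(g) \equiv \|g\|_1 \pmod 2$. The extension $g \mapsto \min_{g'} (\xi(g') + \|g-g'\|_1)$ has both properties on all of $Q_{n+1}$, so it changes by exactly $\pm 1$ along each edge. Adding $y(0)$ and reducing modulo $3$ gives the required filling.

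Let $\nu''$ be any ergodic measure of slope $s$, and take $m = \lfloor (1-\eps)n \rfloor$. By \eqref{flat}, the patterns on $Q_m$ of colourings that are flat on $Q_m$ carry $\nu''$-measure tending to $1$. There are therefore at least $\exp((h(\nu'') - o(1))|Q_m|)$ of them. By the claim, $3N(Q_n,y)$ is at least this number whenever $y$ is flat on $Q_{n+1}$, which has $\nu$-probability tending to $1$. So $h^*(\nu) \geq (1-\eps)^d h(\nu'')$ by \eqref{cubes}. It follows that $h^*(\nu) \geq \sigma(s)$.

Finally, let $\nu$ be a Gibbs measure, and fix $m$. A colouring $y'$ with only two colours is flat on $Q_m$ once $n$ is large. By the claim and the Gibbs property, with positive probability only two colours appear on $Q_m$. As $m$ is arbitrary, the support of $\nu$ contains a colouring with two colours, which is periodic.
\end{proof}

\begin{proof}[Proof of \Cref{col-cor}]
Let $\phi: Z \to \Col$ be an embedding, and put $c_i'(z) = \xi_{\phi(z)}(e_i)$. Let $b(z) \in \{0,2,4\}$ be congruent to $\phi(z)(0)$ modulo $3$. Then $c_i'(z) - b(e_i z) + b(z)$ is odd and divisible by $3$, so it equals $3c_i(z)$ for an odd cocycle $c$. For ergodic $\mu$, the measure $\phi_*\mu$ has slope $3\int c \, d\mu$. Its support is free, so it is not a Gibbs measure, by \Cref{slope}. By \Cref{gibbs} and \Cref{slope}, we have $h(\mu) < h^*(\phi_*\mu) = \sigma(3\int c \, d\mu)$.

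Conversely, let $c$ be as in the statement. For ergodic $\mu$ we have $\sigma(3\int c \, d\mu) > 0$, so $\|3\int c \, d\mu\|_\infty < 1$ by \Cref{slope}. By the ergodic decomposition, the same bound holds for all $\mu$. By compactness of the set of measures, there is then $n$ such that
\[
\frac{1}{|Q_n|} \left| S_{Q_n}(3c_i)(z) \right| < 1 \quad \text{for all } i \text{ and } z.
\]
Extend $c$ to a function $c(g,z)$ with $c(e_i,z) = c_i(z)$ and $c(g+g',z) = c(g,z) + c(g',gz)$. The function $\beta(z) = |Q_n|^{-1} \sum_{g \in Q_n} 3c(g,z)$ is locally constant, and
\[
3c_i(z) + \beta(e_i z) - \beta(z) = \frac{1}{|Q_n|} S_{Q_n}(3c_i)(z) \in (-1,1).
\]
Let $b(z)$ be the even integer in $(\beta(z)-1, \beta(z)+1]$. Then $c_i'(z) = 3c_i(z) + b(e_i z) - b(z)$ is odd and has absolute value less than $3$, so it is $\pm 1$. Hence $\phi(z)(g) = b(gz) \bmod 3$ defines a sliding block code $\phi: Z \to \Col$, with $\xi_{\phi(z)}(e_i) = c_i'(z)$. For ergodic $\mu$, the measure $\phi_*\mu$ has slope $3\int c \, d\mu$, so (A1) holds by \Cref{slope}. Since $\Z^d$ is torsion-free, \Cref{main-thm} gives an embedding.
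\end{proof}

\begin{proof}[Proof of \Cref{checker-cor}]
Necessity follows from \Cref{col-cor}, applied to an ergodic measure of maximal entropy on $Z$, since $\sigma \leq h(\Col)$. For sufficiency, let $p: Z \to \{0,1\}$ be continuous with $p(e_i z) = 1 - p(z)$ for all $i$. The functions $c_i(z) = p(e_i z) - p(z)$ form an odd cocycle whose integrals all vanish. So it is enough to show that $\sigma(0) \geq h(\Col)$.

We use a reflection argument, as in \cite{cm}. Choose a colouring of the boundary of $[0,n]^d$ with the greatest number $J_n$ of proper extensions to the cube. Then $n^{-d} \log J_n \to h(\Col)$. Reflect one extension repeatedly in the faces of the cube. This gives a periodic point $y \in \Col$ with a periodic height function, in which each reflected cube can be refilled independently in $J_n$ ways. The uniform measure $\nu$ on the orbit of $y$ is ergodic and has slope $0$. By \Cref{slope} and \eqref{cubes}, we have $\sigma(0) = h^*(\nu) \geq n^{-d} \log J_n$. Let $n \to \infty$.
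\end{proof}

\begin{thebibliography}{99}

\bibitem{bls} S. Barbieri, S. Labb\'e, and \v{S}. Starosta. A characterization of Sturmian sequences by indistinguishable asymptotic pairs. \textit{European J. Combin.}, 95:103318, 2021.

\bibitem{bland} R. Bland. An embedding theorem for subshifts over amenable groups with the comparison property. \textit{Ergodic Theory Dynam. Systems}, 44:3155--3185, 2024.

\bibitem{cm} N. Chandgotia and T. Meyerovitch. Borel subsystems and ergodic universality for compact $\Z^d$-systems via specification and beyond. \textit{Proc. Lond. Math. Soc.}, 123:231--312, 2021.

\bibitem{cu} N. Chandgotia and S. Unger. Borel factors and embeddings of systems in subshifts. Preprint, 2022.

\bibitem{ckp} H. Cohn, R. Kenyon, and J. Propp. A variational principle for domino tilings. \textit{J. Amer. Math. Soc.}, 14:297--346, 2001.

\bibitem{dz} T. Downarowicz and G. Zhang. The comparison property of amenable groups. arXiv:1712.05129, 2017.

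\bibitem{glasner-liu} E. Glasner and C. Liu. Comparison and almost finiteness for actions of amenable groups. arXiv:2609.23702, 2026.

\bibitem{krieger} W. Krieger. On the subsystems of topological Markov chains. \textit{Ergodic Theory Dynam. Systems}, 2:195--202, 1982.

\bibitem{lanford-ruelle} O. E. Lanford and D. Ruelle. Observables at infinity and states with short range correlations in statistical mechanics. \textit{Comm. Math. Phys.}, 13:194--215, 1969.

\bibitem{lightwood} S. Lightwood. Morphisms from non-periodic $\Z^2$ subshifts I: constructing embeddings from homomorphisms. \textit{Ergodic Theory Dynam. Systems}, 23:587--609, 2003.

\bibitem{macdonald} S. MacDonald. Encoding subshifts through sliding block codes. arXiv preprint, October 2022.

\bibitem{marcus-tuncel} B. Marcus and S. Tuncel. Entropy at a weight-per-symbol and embeddings of Markov chains. \textit{Invent. Math.}, 102:235--266, 1990.

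\bibitem{meyerovitch} T. Meyerovitch. An embedding theorem for multidimensional subshifts. \textit{Ergodic Theory Dynam. Systems}, 2025. doi:10.1017/etds.2024.117.

\bibitem{ollagnier} J. Moulin Ollagnier. \textit{Ergodic Theory and Statistical Mechanics}. Lecture Notes in Mathematics 1115, Springer, 1985.

\bibitem{std} B. Seward and R. D. Tucker-Drob. Borel structurability on the 2-shift of a countable group. \textit{Ann. Pure Appl. Logic}, 167:1--21, 2016.

\bibitem{sheffield} S. Sheffield. Random surfaces. \textit{Ast\'erisque}, 304, 2005.

\end{thebibliography}

\end{document}
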